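\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Ho}{\mathrm{Ho}}

\begin{document}
\title{The classical master equation on an arbitrary nonsingular variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder and Kazhdan attached to a function on a nonsingular affine variety a solution of the classical master equation, unique up to stable equivalence. We remove the hypothesis that the variety be affine. For any function, or closed one-form, on any nonsingular variety in characteristic zero, we construct a global solution on a shifted cotangent bundle. Any two solutions have a common stabilization, provided that the trivial factor is allowed to be twisted; an example on the projective line shows that this proviso is needed. More precisely, the category of solutions and stabilizations is contractible. It follows that the classical action determines the BRST complex up to canonical isomorphism in the homotopy category of sheaves of differential $P_0$-algebras.
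\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s-intro}

The method of Batalin and Vilkovisky \cite{BV,HT} extends a classical action $S_0$, given on a space of fields $X$, to a function $S$ on a larger graded space obeying the classical master equation $[S,S]=0$. Felder and Kazhdan \cite{FK} turned this procedure into an existence and uniqueness theorem for nonsingular affine varieties $X$. They then asked whether, on a general nonsingular variety, the BRST complexes of the affine open subsets can be glued, and in what sense the result is unique \cite[\S8]{FK}. For quasi-projective $X$ they obtained, with Schlank, a sheaf of differential $P_0$-algebras that is locally quasi-isomorphic to a BRST complex. That sheaf is a homotopy limit built from a chosen Tate resolution, and does not come with a global solution of the master equation. Here we show that a global solution always exists, and we answer both questions for all nonsingular varieties.

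We first recall the setting of \cite{FK}. Let $X$ be a nonsingular variety over a field $k$ of characteristic zero. A \emph{graded variety} $M$ with support $X$ is given by a sheaf $\OO_M$ of graded commutative algebras that is locally the completed symmetric algebra of a free $\OO_X$-module, with finitely many generators in each degree and none in degree $0$. The completion refers to the ideals $F^p=F^p\OO_M$ generated by the sections of degree $\geq p$. A \emph{$(-1)$-symplectic variety} is a graded variety with a Poisson bracket of degree $1$, locally isomorphic to the shifted cotangent bundle $T^*[-1]V$ of a non-negatively graded variety $V$. A \emph{BV variety} with support $(X,S_0)$ is a $(-1)$-symplectic variety $M$ with a function $S\in\Gamma(X,\OO_M^0)$ such that
\begin{equation}\label{e-BV}
S|_X=S_0,\qquad [S,S]=0,\qquad \mathcal H^j(\OO_M/F^1,d_S)=0\quad\text{for } j\neq0,
\end{equation}
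where $d_S=[S,\;]$. Its \emph{BRST complex} is the sheaf of differential $P_0$-algebras $(\OO_M,d_S)$. An \emph{equivalence} is a Poisson isomorphism that is the identity on $X$ and matches the functions $S$. A \emph{trivial} BV variety $(T^*[-1]W,S_W)$ is supported at a point. Here $W$ has coordinates $u^j,v^j$, finitely many in each degree, with $\deg v^j=\deg u^j+1\geq2$, and
\[
S_W=\sum_j u_j^*v^j,
\]
a star denoting the conjugate coordinate. The main theorem of \cite{FK}, Theorem 1.2 there, concerns affine $X$. It states that a BV variety of the form $(T^*[-1]V,S)$ exists, that it is unique up to equivalence and products with trivial BV varieties, and that its automorphisms act trivially on BRST cohomology.

On a general variety we must allow the trivial factor to split off only locally.

\begin{definition}\label{d-stab}
Let $(M,S)$ and $(N,T)$ be BV varieties with support $(X,S_0)$. A \emph{stabilization} $\pi\colon M\to N$ consists of a closed subvariety $C\subset M$ and a morphism $C\to N$ with the following property. Over a neighborhood of each point of $X$ there is an equivalence
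\[
(M,S)\cong(N\times T^*[-1]W,\;T+S_W),
\]
with trivial second factor, that takes $C$ to $N\times W$ and $C\to N$ to the projection. If there is such an equivalence over all of $X$, we say that $\pi$ is a \emph{product}.
\end{definition}

Thus $C$ is a globally defined coisotropic subvariety and $N$ is its symplectic reduction. Stabilizations are the morphisms of a category $\BV(X,S_0)$, and equivalences are the stabilizations with $W=0$.

\begin{theorem}\label{t-main}
Let $X$ be a nonsingular variety over a field of characteristic zero. Let $S_0$ be a regular function on $X$ or, more generally, the multivalued primitive of a closed one-form.
\begin{enumerate}
\item[(i)] There is a BV variety $(T^*[-1]V,S)$ with support $(X,S_0)$, where $V$ is a non-negatively graded variety.
\item[(ii)] Any two BV varieties $N_1,N_2$ with support $(X,S_0)$ admit stabilizations
\[
N_1\longleftarrow(T^*[-1]V,S)\longrightarrow N_2 .
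\]
If $X$ is affine and $N_i=T^*[-1]V_i$, with $\OO_{V_i}$ the symmetric algebra of a free graded $\OO_X$-module, both can be chosen to be products.
\item[(iii)] The nerve of the category $\BV(X,S_0)$ is contractible.
\end{enumerate}
\end{theorem}

The variety need not be quasi-projective, or even separated, and in the first assertion of (ii) the $N_i$ need not be cotangent bundles. A stabilization gives a global zigzag of quasi-isomorphisms between the BRST complexes. Let $\Ho(X)$ be the category of sheaves of differential $P_0$-algebras on $X$ with the quasi-isomorphisms inverted.

\begin{cor}\label{c-main}
The BRST complexes of any two BV varieties with support $(X,S_0)$ are canonically isomorphic in $\Ho(X)$: all chains of stabilizations joining them induce the same isomorphism. In particular, every automorphism of a BV variety induces the identity in $\Ho(X)$, hence on the cohomology sheaves and on the hypercohomology of the BRST complex.
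\end{cor}

Correspondences cannot be replaced by maps in Theorem \ref{t-main}. Already for $X=\mathbb P^1$ and $S_0=0$ there are two BV varieties that are not joined by any chain of Poisson morphisms commuting with the differentials, and a fortiori not by products (Proposition \ref{p-P1}).

Let us explain the proof. In \cite{FK} one first chooses a Tate resolution \cite{Tate} of the Jacobian ring, which determines $V$, and then solves the master equation order by order. The solutions at each order form a torsor under a coherent sheaf, and if $X$ is not affine this torsor may have no section. We therefore construct $V$ and $S$ together. At order $p$ the torsor is under a sheaf $\mathcal Z\otimes\mathcal D$, where $\mathcal D\subset\OO_V^p$ is spanned by products of ghosts of lower degree. We choose the vector bundle $\OO_V^p$, and the embedding of $\mathcal D$ in it, so that the torsor becomes trivial over $\mathcal Z\otimes\OO_V^p$. The obstruction is thus absorbed in the gluing of $V$, which is not required to be split. The same choice supplies the next generators of the Tate resolution. To prove uniqueness, we let the torsor parametrize also Lagrangian correspondences from $T^*[-1]V$ to given BV varieties.

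The local obstruction calculus for the master equation is that of \cite{BV,HT,FK}. Our correspondences are a graded algebraic version of the symplectic micromorphisms of Cattaneo, Dherin and Weinstein \cite{CDW} and of Voronov's thick morphisms. Relating two solutions of a master equation by a Hamilton--Jacobi equation is Voronov's idea \cite{Vor1,Vor2}. Linear coisotropic reductions serve as morphisms between BV theories in the work of Jur\v co, Pulmann and Zika \cite{JPZ}. Among the developments of \cite{FK}, M\"uller-Lennert \cite{ML} proves a Hamiltonian analogue of the uniqueness theorem for polynomial algebras, and Grataloup \cite{Gr} studies BV constructions on affine varieties as derived symplectic reductions.

Section \ref{s-stab} collects facts on the filtration and on stabilizations, and Section \ref{s-corr} treats correspondences. The main construction is in Section \ref{s-exist}; it proves parts (i) and (ii) of Theorem \ref{t-main}. Part (iii) and Corollary \ref{c-main} are deduced in Section \ref{s-unique}. Section \ref{s-ex} contains the examples.

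\medskip\noindent{\bf Conventions.} A nonsingular variety is a connected smooth scheme of finite type over $k$. Morphisms between graded varieties with support $X$ are continuous and induce the identity on $X$. Ideals are closed and derivations are continuous. Tensor products of $\OO_X$-modules are over $\OO_X$. Signs are as in \cite[\S2.3]{FK}.

If $S_0$ is multivalued \cite[\S3.3]{FK}, a function $S$ with $S|_X=S_0$ is given in local coordinates by a formal sum $S_0+S'$ with $S'\in F^1$, which transforms by Taylor's formula. We only use brackets with such functions, their differences, and the expansion of $S_0(x)-S_0(x')$ along the diagonal. These depend on $S_0$ through $dS_0$, so the multivalued case needs no separate treatment.

\section{BV varieties and stabilizations}\label{s-stab}

\subsection{The filtration}\label{ss-filt}
Let $M$ be a graded variety. Locally a section of $\OO_M^d$ is a formal series of degree $d$ in variables of non-zero degree, with coefficients in $\OO_X$. It lies in $F^p$ if, in each of its monomials, the variables of positive degree have total degree at least $p$. Put $R_M=\OO_M/F^1$, and let $B_M$ be the quotient of $\OO_M$ by the ideal generated by the sections of negative degree. Thus $B_M=\OO_V$ if $M=T^*[-1]V$. Since $B_M^p=\OO_M^p/F^{p+1}$, multiplication gives a canonical isomorphism
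\begin{equation}\label{e-gr}
\gr^p\OO_M\cong R_M\otimes B_M^p,
\end{equation}
cf.\ \cite[\S2.6]{FK}. We write $\bar f$ for the class of $f\in F^p$ in $\gr^p$.

We will use two consequences of \eqref{e-gr}. A morphism of graded varieties that induces isomorphisms on $R$ and on $B$ is an isomorphism. A derivation of positive degree preserves the filtration and acts on \eqref{e-gr} as $\xi\otimes\mathrm{id}$, where $\xi$ is the induced $\OO_X$-linear derivation of $R_M$. We usually omit ``$\otimes\,\mathrm{id}$'' from the notation.

Suppose that $M$ is $(-1)$-symplectic. A \emph{chart} \cite[\S2.5]{FK} consists of \'etale coordinates $x^i$ on an affine open set and variables $\beta^j$ of positive degree, together denoted $q^a$, and of conjugate variables $q_a^*$ with $\deg q_a^*=-1-\deg q^a$ and $[q^a,q_b^*]=\delta^a_b$. Up to sign, $[\;,q_a^*]$ and $[\;,q^a]$ are the partial derivatives with respect to $q^a$ and $q_a^*$. Hence
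\begin{equation}\label{e-der}
[F^p,q_a^*]\subset F^{p-\deg q^a},\qquad [F^p,q^a]\subset F^p,
\end{equation}
where $F^m=\OO_M$ for $m\leq0$. The bracket identifies $R_M^{-1}$ with $T_X$.

For $S\in\OO_M^0$ we denote by $\delta$ the derivation of $R_M$ induced by $[S,\;]$. Let $s\in F^p\OO_M^0$ with $p\geq1$. Then $[s,s]\in F^{p+1}$, by \eqref{e-der} and because $[s,q^a]$ has degree $\deg q^a+1$. Therefore
\begin{equation}\label{e-vary}
[S+s,S+s]-[S,S]\ \text{ lies in $F^p$ and has class }\ 2\delta\bar s .
\end{equation}

\subsection{The category of stabilizations}
Let $\pi\colon M\to N$ and $\pi'\colon N\to N'$ be stabilizations, with subvarieties $C$ and $C'$. Their composition $\pi'\pi$ is given by the preimage of $C'$ in $C$. Locally this is
\[
N'\times W'\times W\subset N'\times T^*[-1](W'\times W),
\]
so $\pi'\pi$ is a stabilization. This defines the essentially small category $\BV(X,S_0)$.

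A stabilization induces a morphism of differential graded algebras
\[
\rho_\pi\colon R_M\to R_C\cong R_N .
\]
Locally it is the projection $R_N\otimes_kk[u^*,v^*]\to R_N$, where $\delta v_j^*=u_j^*$. So it is surjective with acyclic kernel. For $p\geq1$ we put
\[
Z_M^p=\ker(\delta\colon R_M^{-p-1}\to R_M^{-p}).
\]
Then $\rho_\pi$ maps $Z_M^p$ onto $Z_N^p$.

\begin{lemma}\label{l-zigzag}
Let $\pi\colon M\to N$ be a stabilization. Then $\mathcal A_\pi=\OO_M\times_{\OO_C}\OO_N$ is a sheaf of differential $P_0$-subalgebras of $\OO_M\times\OO_N$, and the projections
\[
\OO_M\leftarrow\mathcal A_\pi\to\OO_N
\]
are quasi-isomorphisms. The resulting isomorphisms $\OO_M\cong\OO_N$ define a functor $\BV(X,S_0)\to\Ho(X)$.
\end{lemma}

\begin{proof}
Locally $\mathcal A_\pi=\OO_N\oplus K\subset\OO_M$, where $K$ is the ideal generated by the $u_j^*,v_j^*$. We have $[K,K]\subset K$, $[\OO_N,K]\subset K$ and $S_W\in K$, whence the first assertion. The differential sends $u^j$ to $\pm v^j$ and $v_j^*$ to $u_j^*$. Let $\eta$ be the $\OO_N$-linear derivation with
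\[
\eta(d_Su^j)=u^j,\qquad \eta(u_j^*)=v_j^*,\qquad \eta(u^j)=\eta(v_j^*)=0.
\]
It preserves $K$, and $d_S\eta+\eta d_S$ multiplies a monomial by the number of its factors $u,v,u^*,v^*$. So $K$ is acyclic and $\OO_N\to\OO_M$ is a quasi-isomorphism, which proves the second assertion.

Given $\pi'\colon N\to N'$, the sheaf $\mathcal A_\pi\times_{\OO_N}\mathcal A_{\pi'}$ maps to $\mathcal A_\pi$, $\mathcal A_{\pi'}$ and $\mathcal A_{\pi'\pi}$, compatibly with all projections. The map to $\mathcal A_{\pi'}$ is surjective with kernel $K$, so all three maps are quasi-isomorphisms. This gives compatibility with composition.
\end{proof}

\section{Correspondences}\label{s-corr}

\subsection{Generating functions}
Let $M$ and $N$ be $(-1)$-symplectic varieties with support $X$. Let $\mathcal P$ be the structure sheaf of $M\times N$, completed along the diagonal of $X\times X$ and regarded as a sheaf on $X$. We give it the product bracket, with the sign reversed on the factor $N$.

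\begin{definition}
A \emph{correspondence} from $M$ to $N$ is a graded variety $\Lambda$ with support $X$, with morphisms $M\leftarrow\Lambda\to N$, such that
\begin{enumerate}
\item[(i)] $B_M\to B_\Lambda$ and $R_N\to R_\Lambda$ are isomorphisms;
\item[(ii)] the kernel $\mathcal I_\Lambda$ of $\mathcal P\to\OO_\Lambda$ is closed under the bracket.
\end{enumerate}
\end{definition}

By (i) we have $\gr^p\OO_\Lambda=R_N\otimes B_M^p$, and $\mathcal P\to\OO_\Lambda$ is surjective. We identify correspondences having the same ideal, so that they form a sheaf of sets on $X$. Each one induces a morphism of graded $\OO_X$-algebras
\[
\rho_\Lambda\colon R_M\to R_\Lambda=R_N .
\]

Choose charts $(q^a,q_a^*)$ on $M$ and $(r^b,r_b^*)$ on $N$ over the same open set $U$, where the $r^i$ of degree $0$ are a second copy of the $x^i$. Over $U$ the sections of $\mathcal P$ are series in the $r^i-x^i$ and in the variables of non-zero degree, with coefficients in $\OO_U\subset\OO_M$. Let $\mathcal Q\subset\mathcal P$ consist of the series in the $\beta^j$ and $r_b^*$ alone. The letter $y$ ranges over the remaining coordinates $q_a^*$ and $r^b$. The bracket vanishes on $\mathcal Q$ and between the $y$'s, and the operators $[\;,y]$ are, up to sign, the partial derivatives on $\mathcal Q$.

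\begin{lemma}\label{l-gen}
Correspondences over $U$ are in bijection with sections
\[
\Phi\in\sum_ir_i^*x^i+F^1\mathcal Q^{-1}.
\]
The ideal $\mathcal I_\Lambda$ is generated by the elements $\tilde y=y-[\Phi,y]$, the map $\mathcal Q\to\OO_\Lambda$ is an isomorphism, and
\begin{equation}\label{e-lin}
\Phi=\sum_a\rho_\Lambda(q_a^*)\,q^a+(\text{terms at least quadratic in the }\beta^j).
\end{equation}
\end{lemma}

\begin{proof}
For a correspondence, $\mathcal Q\to\OO_\Lambda$ is an isomorphism by (i) and \eqref{e-gr}. So $\mathcal I_\Lambda$ is generated by elements $y-f_y$ with $f_y\in\mathcal Q$. Their brackets lie in $\mathcal Q$, and therefore (ii) is equivalent to
\[
[f_y,y']+[y,f_{y'}]=0\qquad\text{for all }y,y'.
\]
This says that the $f_y$ are the components of a closed one-form, which is homogeneous of degree $-1$. As the degree is not zero, contraction with the Euler vector field gives a primitive: there is a unique $\Phi\in\mathcal Q^{-1}$ with $f_y=[\Phi,y]$. The condition $r^i\equiv x^i\bmod F^1\OO_\Lambda$ means that $\Phi\equiv\sum r_i^*x^i\bmod F^1$. Conversely, every such $\Phi$ defines an ideal obeying (i) and (ii). Finally $\rho_\Lambda(q_a^*)\equiv[\Phi,q_a^*]\bmod F^1$, which gives \eqref{e-lin}.
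\end{proof}

We call $\Phi$ the \emph{generating function} of $\Lambda$ in the given charts.

\begin{lemma}\label{l-graph}
If $\rho_\Lambda$ is an isomorphism, then $\Lambda$ is the graph of a Poisson isomorphism $M\to N$.
\end{lemma}

\begin{proof}
The map $\OO_M\to\OO_\Lambda$ is an isomorphism on $B$ and on $R$, hence an isomorphism. The map $\OO_N\to\OO_\Lambda$ is an isomorphism on $R$ and sends $r^b$ to $[\Phi,r^b]$. On the generators of $B_N$ of positive degree, its linear part is given by the coefficients of the monomials $r_b^*\beta^j$ in $\Phi$. By \eqref{e-lin}, up to signs and transposition, this is the linear part of $\rho_\Lambda$ on the $\beta_j^*$, which is invertible. So this map is an isomorphism too.

The resulting isomorphism $\theta\colon\OO_N\to\OO_M$ is characterized by $\theta f-f\in\mathcal I_\Lambda$. Taking the bracket of two such elements gives $[\theta f,\theta g]_M-[f,g]_N\in\mathcal I_\Lambda$. Thus $\theta$ is Poisson.
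\end{proof}

\subsection{Congruences}
Generating functions transform nonlinearly under a change of charts. However, the leading term of the difference of two of them is intrinsic.

\begin{lemma}\label{l-cong}
Let $\Lambda,\Lambda'$ have generating functions $\Phi$ and $\Phi+\psi$, and let $p\geq1$. The condition $\psi\in F^p$ does not depend on the charts. If it holds, neither does the class $\bar\psi\in R_N^{-p-1}\otimes B_M^p$, and for every $g\in\mathcal I_\Lambda$ of degree $\geq0$ we have
\begin{equation}\label{e-cong}
g|_{\Lambda'}\in F^p,\qquad
\overline{g|_{\Lambda'}}=\overline{[\psi,g]|_\Lambda}\quad\text{in }R_N\otimes B_M^p.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\psi\in F^p$ and write $g=\sum_y\tilde y\,c_y$ with $c_y\in\mathcal P$. In $\mathcal Q$ we have
\[
g|_{\Lambda'}=\sum_y[\psi,y]\,c_y|_{\Lambda'},\qquad
[\psi,g]|_\Lambda=\sum_y[\psi,y]\,c_y|_\Lambda .
\]
If $y=q_a^*$, then $\deg c_y\geq\deg q^a+1$, and both terms lie in $F^{p+1}$ by \eqref{e-der}. If $y=r^b$, then $[\psi,y]$ lies in $F^p$ and has degree $\deg r^b$. So both terms lie in $F^p$, and even in $F^{p+1}$ if $\deg r^b>p$. In the remaining case $\deg c_y\geq-p$. By \eqref{e-lin} the maps $\rho_\Lambda$ and $\rho_{\Lambda'}$ agree in degrees $\geq-p$, so $c_y|_\Lambda\equiv c_y|_{\Lambda'}\bmod F^1$. This proves \eqref{e-cong}.

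For $g=\tilde r^b$, the function $g|_{\Lambda'}=[\psi,r^b]$ is, up to sign, the derivative of $\psi$ with respect to $r_b^*$. Every monomial of $\psi$ contains some $r_b^*$, since $\psi$ has degree $-1$. It follows that $\psi\in F^p$ if and only if $g|_{\Lambda'}\in F^p$ for all $g\in\mathcal I_\Lambda$ of degree $\geq0$, which is an intrinsic condition. It also follows that $\bar\psi$ is determined by the equations \eqref{e-cong}. These are intrinsic equations for $\bar\psi$, because $[\;,g]$ induces a derivation of $\OO_\Lambda$ of positive degree and so acts on $\gr^p\OO_\Lambda$.
\end{proof}

In this situation we write $\Lambda'\equiv\Lambda\bmod F^p$ and $\Lambda'-\Lambda=\bar\psi$. Any two correspondences are congruent modulo $F^1$.

\subsection{The Hamilton--Jacobi equation}
Let $(N,T)$ be a BV variety with support $(X,S_0)$. Let $S\in\OO_M^0$ satisfy $S|_X=S_0$, but not necessarily the master equation. Put
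\[
h(S,\Lambda)=(S-T)|_\Lambda\in F^1\OO_\Lambda^0 .
\]
In charts we regard it as a section of $\mathcal Q$. The equation $h(S,\Lambda)=0$ is a Hamilton--Jacobi equation for $\Phi$.

\begin{lemma}\label{l-HJ}
Let $h=h(S,\Lambda)$, $\rho=\rho_\Lambda$ and $p\geq1$.
\begin{enumerate}
\item[(i)] $\rho\delta q_a^*-\delta\rho q_a^*\equiv[h,q_a^*]\bmod F^1$.
\item[(ii)] If $h\in F^p$ and $[S,S]\in F^{p+1}$, then $\delta\bar h=0$.
\item[(iii)] Let $s\in F^p\OO_M^0$ and $\Lambda'\equiv\Lambda\bmod F^p$. Then $h(S+s,\Lambda')-h$ lies in $F^p\mathcal Q$ and has class $\rho\bar s-\delta(\Lambda'-\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=S-T\in\mathcal P$ and write $H=h+g$ with $g\in\mathcal I_\Lambda$. The formula $Qf=[H,f]|_\Lambda$ defines a derivation of $\mathcal Q$ of degree $1$. Since $Qr_b^*=[T,r_b^*]_N|_\Lambda$, it acts on the associated graded by the differential $\delta$ of $R_N$.

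(i) Let $y=q_a^*$. As $[g,\tilde y]\in\mathcal I_\Lambda$, we have
\[
[h,y]=[H,\tilde y]|_\Lambda=[S,y]|_\Lambda-Q[\Phi,y].
\]
Now reduce modulo $F^1$.

(ii) Since $[h,h]=0$ and $[T,T]=0$, we have $[S,S]=[H,H]=2[H,h]+[g,g]$. Hence $2Qh=[S,S]|_\Lambda\in F^{p+1}$.

(iii) The difference is $s|_{\Lambda'}+g|_{\Lambda'}$. The first term has class $\rho\bar s$, because $\bar s\in R_M^{-p}\otimes B_M^p$ and $\rho_{\Lambda'}=\rho$ in degree $-p$. By \eqref{e-cong}, the second has the same class as $[\psi,g]|_\Lambda=[\psi,H]|_\Lambda=-Q\psi$.
\end{proof}

\subsection{Composition with a stabilization}
Let $\Lambda$ be a correspondence from $M$ to $N$, and let $\pi\colon N\to N'$ be a stabilization with subvariety $C$. Let $\pi\Lambda$ be the preimage of $C$ in $\Lambda$, with its maps to $M$ and $N'$. In a product chart on $N\cong N'\times T^*[-1]W$ it is cut out by $u^*=v^*=0$. By Lemma \ref{l-gen} it is the correspondence with generating function $\Phi|_{u^*=v^*=0}$. So $\Lambda\mapsto\pi\Lambda$ preserves congruences, and
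\begin{equation}\label{e-comp}
\rho_{\pi\Lambda}=\rho_\pi\rho_\Lambda,\qquad
\pi\Lambda'-\pi\Lambda=\rho_\pi(\Lambda'-\Lambda),\qquad
h(S,\pi\Lambda)=h(S,\Lambda)|_{\pi\Lambda}.
\end{equation}
The last formula holds because $S_W$ vanishes on $C$. A stabilization is itself a correspondence. The composition just defined extends that of $\BV(X,S_0)$, and $(\pi'\pi)\Lambda=\pi'(\pi\Lambda)$.

\section{Existence of global solutions}\label{s-exist}

\subsection{Reflexive sheaves}
The only global property of $X$ that we need is the following variant of the standard argument for divisorial varieties \cite{Bor}. Recall that the kernel of a map of vector bundles is reflexive, and that sections of a reflexive sheaf on a normal scheme extend across closed subsets of codimension at least two \cite[\S1]{Har2}.

\begin{lemma}\label{l-refl}
There are finitely many effective divisors $Y_\alpha$ on $X$ such that every reflexive coherent sheaf is a quotient of a finite direct sum of line bundles $\OO_X(-mY_\alpha)$, $m\geq0$. If $X$ is affine, the zero divisor suffices.
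\end{lemma}

\begin{proof}
Cover $X$ by finitely many non-empty affine open sets $U_\alpha$, and let $Y_\alpha$ be the sum of the components of codimension one of $X\setminus U_\alpha$. A section over $U_\alpha$ of a reflexive sheaf $\mathcal G$ extends to $X\setminus Y_\alpha$. It then extends to a global section of $\mathcal G(mY_\alpha)$ for large $m$ \cite[II.5.14]{Har1}. Apply this to finitely many generators of each $\mathcal G(U_\alpha)$.
\end{proof}

\subsection{Cones over diagrams}
Let $I$ be a finite partially ordered set. A \emph{diagram} is a functor $I\to\BV(X,S_0)$. It consists of BV varieties $(N_i,T_i)$ and stabilizations $\pi_{ij}\colon N_i\to N_j$ for $i\leq j$. We write $\rho_{ij}=\rho_{\pi_{ij}}$ and $Z_i^p=Z_{N_i}^p$.

Fix $p\geq1$ and $x\in X$. A \emph{system of torsors} is a functor $i\mapsto A_i$ from $I$ to sets, together with a free and transitive action of the stalk $Z^p_{i,x}$ on each non-empty set $A_i$, such that the maps $A_i\to A_j$ are equivariant. All the $A_i$ are required to be non-empty.

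\begin{definition}
A diagram is \emph{unobstructed} if, for all $p\geq1$, all $x\in X$ and every system of torsors, each projection $\varprojlim_jA_j\to A_i$ is surjective.
\end{definition}

In particular $\varprojlim A_j$ is then non-empty. A finite family of BV varieties with no arrows between them, possibly the empty family, is unobstructed. So parts (i) and (ii) of Theorem \ref{t-main} are special cases of the next result.

\begin{theorem}\label{t-cone}
For every unobstructed diagram there are a BV variety $(M,S)$ with $M=T^*[-1]V$ and stabilizations $\pi_i\colon M\to N_i$ such that $\pi_{ij}\pi_i=\pi_j$ and
\[
Z_M^p\to\varprojlim_iZ_i^p
\]
is surjective for all $p\geq1$. If $X$ is affine and $N_i=T^*[-1]V_i$, with $\OO_{V_i}$ the symmetric algebra of a free graded module, the $\pi_i$ can be chosen to be products.
\end{theorem}

\subsection{Proof of Theorem \ref{t-cone}}
Call an affine open set $U$ \emph{small} if all $\OO_X(Y_\alpha)$ are trivial on $U$ and each $N_i|_U$ is the shifted cotangent bundle of a variety $(U,\Sym\mathcal E_i)$ with $\mathcal E_i$ free. Small open sets cover $X$. Under the last hypothesis of the theorem, $X$ itself is small. We will construct $\pi_i$ so that it is a product over every small open set.

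\subsubsection*{(a) Truncated solutions}
Let $V$ be any non-negatively graded variety with support $X$, and let $M=T^*[-1]V$. Consider, locally on $X$, tuples $(S,(\Lambda_i))$, where $S\in\OO_M^0$, $S|_X=S_0$, and $\Lambda_i$ is a correspondence from $M$ to $N_i$. For $p\geq0$ we impose the conditions
\begin{equation}\label{e-trunc}
[S,S]\in F^{p+1},\qquad h(S,\Lambda_i)\in F^{p+1},\qquad
\pi_{ij}\Lambda_i\equiv\Lambda_j\bmod F^{p+1}.
\end{equation}
By \eqref{e-vary}, Lemma \ref{l-HJ}(iii) and \eqref{e-comp}, they depend only on the classes of $S$ and the $\Lambda_i$ modulo $F^{p+1}$. Let $\mathcal S_p(V)$ be the sheaf of classes obeying \eqref{e-trunc}. Then $\mathcal S_0(V)$ is the one-point sheaf.

A section of $\mathcal S_p(V)$ determines $\delta$ and $\rho_i=\rho_{\Lambda_i}$ on $R_M$ in degrees $\geq-p-1$. In these degrees
\[
\delta^2=0,\qquad\rho_i\delta=\delta\rho_i,\qquad\rho_{ij}\rho_i=\rho_j .
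\]
Indeed, it suffices to check all this on generators $q_a^*$ with $\deg q^a\leq p$. For these, $[F^{p+1},q_a^*]\subset F^1$, and one applies the identity $2[S,[S,\;]]=[[S,S],\;]$, Lemma \ref{l-HJ}(i), \eqref{e-lin} and \eqref{e-comp}.

Now let $p\geq1$ and let $\sigma$ be a global section of $\mathcal S_{p-1}(V)$. Define
\[
\mathcal Z=\Bigl\{(s,(\psi_i))\in R_M^{-p}\oplus\bigoplus_iR_{N_i}^{-p-1}\ \Bigm|\
\delta s=0,\ \ \delta\psi_i=\rho_is,\ \ \rho_{ij}\psi_i=\psi_j\Bigr\}.
\]
This is the kernel of a map of vector bundles, so it is reflexive. Let $\mathcal Z_i$ be the sheaf of pairs $(s,\psi_i)$ obeying the first two equations for a single index $i$. If $s$ is the germ of a cocycle, the sets $\{\psi_i\mid\delta\psi_i=\rho_is\}$ are non-empty by \eqref{e-BV} and form a system of torsors. As the diagram is unobstructed,
\begin{equation}\label{e-onto}
\text{$\mathcal Z$ maps onto the sheaf of cocycles in $R_M^{-p}$ and onto each $\mathcal Z_i$.}
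\end{equation}

\begin{lemma}\label{l-torsor}
Let $\mathcal T(\sigma)$ be the sheaf of lifts of $\sigma$ to $\mathcal S_p(V)$. The sheaf $\mathcal Z\otimes\OO_V^p$ acts on it freely, and transitively wherever a lift exists. Lifts exist locally if $\OO_V^p=0$, or if $p\geq2$ and $\mathcal H^{1-p}(R_M)=0$.
\end{lemma}

\begin{proof}
Changing $S$ by $s\in F^p$ and $\Lambda_i$ by $\bar\psi_i$ preserves \eqref{e-trunc} exactly when
\[
\delta\bar s=0,\qquad\delta\bar\psi_i=\rho_i\bar s,\qquad\rho_{ij}\bar\psi_i=\bar\psi_j .
\]
Since $\OO_V^p$ is locally free, the solutions of these equations form $\mathcal Z\otimes\OO_V^p$. This proves the first assertion.

If $\OO_V^p=0$, then $F^p=F^{p+1}$ and $\sigma$ is its own lift. In the other case choose a representative $(S,(\Lambda_i))$ of $\sigma$ near $x\in X$. The class of $[S,S]\in F^p$ in $R_M^{1-p}\otimes\OO_V^p$ is a cocycle, as $[S,[S,S]]=0$. It is therefore a coboundary. By \eqref{e-vary} we can change $S$ by a germ in $F^p$ so that $[S,S]\in F^{p+1}$.

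We still have $h(S,\Lambda_i)\in F^p$. Its class in $R_{N_i}^{-p}\otimes\OO_V^p$ is a cocycle by Lemma \ref{l-HJ}(ii), hence a coboundary. Let $A_i$ be the set of classes modulo $F^{p+1}$ of germs $\Lambda\equiv\Lambda_i\bmod F^p$ with $h(S,\Lambda)\in F^{p+1}$. By Lemma \ref{l-HJ}(iii) it is a torsor under $(Z_i^p\otimes\OO_V^p)_x$. By \eqref{e-comp}, $\pi_{ij}$ maps $A_i$ equivariantly to $A_j$. A basis of $\OO^p_{V,x}$ decomposes $(A_i)$ as a product of systems of torsors. So $\varprojlim A_i$ is non-empty, and any of its elements gives a lift.
\end{proof}

\subsubsection*{(b) Adjoining ghosts}
Suppose that $\OO_V\subset\OO_{V'}$ and that locally $\OO_{V'}=\OO_V[\gamma]$, for variables $\gamma^j$ of degree $\geq p$. There is a map
\begin{equation}\label{e-pull}
\mathcal S_p(V)\to\mathcal S_p(V'),
\end{equation}
defined in charts by regarding $S$ and the generating functions as independent of $\gamma$ and $\gamma^*$. This preserves \eqref{e-trunc}.

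To see that the map is independent of the charts, let $M'=T^*[-1]V'$ and consider the subvariety $V'\times_VM\subset M'$, given by $\gamma^*=0$. The new correspondences are $V'\times_V\Lambda_i$. The new function restricts on $V'\times_VM$ to the pull-back of $S$. This determines it modulo $F^{p+1}$, because $\deg\gamma_j^*\leq-p-1$.

The maps \eqref{e-pull} commute with truncation. Moreover $R_{M'}\to R_{V'\times_VM}=R_M$ is an isomorphism in degrees $\geq-p$. So the sheaf $\mathcal Z$ is the same for $V$ and $V'$, and \eqref{e-pull} is equivariant with respect to $\mathcal Z\otimes\OO_V^p\to\mathcal Z\otimes\OO_{V'}^p$.

\subsubsection*{(c) The induction}
We construct graded varieties $V_p$ and global sections $\sigma_p$ of $\mathcal S_p(V_p)$, starting with $V_0=X$. Write $R_p=R_{T^*[-1]V_p}$. For $p\geq1$ we require the following.
\begin{enumerate}
\item[(i)] $\OO_{V_{p-1}}\subset\OO_{V_p}$, and over each small open set $\OO_{V_p}=\OO_{V_{p-1}}[\gamma]$ for finitely many variables of degree $p$.
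\item[(ii)] $\sigma_p$ lifts the image of $\sigma_{p-1}$ in $\mathcal S_{p-1}(V_p)$.
\item[(iii)] $\mathcal H^j(R_p)=0$ for $-p\leq j\leq-1$.
\end{enumerate}
Suppose that $V_{p-1}$ and $\sigma_{p-1}$ are given, and put $\mathcal D=\mathcal D_p=\OO_{V_{p-1}}^p$. This is a vector bundle, free over small open sets and zero for $p=1$. By Lemma \ref{l-torsor}, $\mathcal T(\sigma_{p-1})$ is a torsor under $\mathcal Z\otimes\mathcal D=\mathcal Hom(\mathcal D^*,\mathcal Z)$. Gluing copies of $\mathcal Z\oplus\mathcal D^*$ by a cocycle of this torsor identifies it with the sheaf of splittings of an extension
\[
0\to\mathcal Z\to\mathcal G\to\mathcal D^*\to0 .
\]
The sheaf $\mathcal G$ is coherent and reflexive. Choose a surjection $e_0\colon\mathcal F_0^*\to\mathcal G$ as in Lemma \ref{l-refl}, and set
\begin{gather*}
\mathcal F^*=\mathcal F_0^*\oplus\OO_X^{\oplus d}\oplus\OO_X^{\oplus m},\qquad
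e=(e_0,0,0)\colon\mathcal F^*\to\mathcal G,\\
d=\rk\mathcal D,\qquad m=\rk R_{p-1}^{-p}+\sum_i\rk R_{N_i}^{-p-1}.
\end{gather*}
The composition $\mathcal F^*\to\mathcal D^*$ is surjective, so $\mathcal D$ is a subbundle of the dual $\mathcal F$ of $\mathcal F^*$. Placing $\mathcal D$ and $\mathcal F$ in degree $p$, we define
\[
\OO_{V_p}=\OO_{V_{p-1}}\otimes_{\Sym\mathcal D}\Sym\mathcal F .
\]
Then $\OO_{V_p}^p=\mathcal F$. The dual of $\mathcal E=\mathcal F/\mathcal D$ is
\begin{equation}\label{e-E}
\mathcal E^*=\mathcal E'\oplus\OO_X^{\oplus m},\qquad
\mathcal E'=\ker(\mathcal F_0^*\to\mathcal D^*)\oplus\OO_X^{\oplus d},
\end{equation}
and $e$ maps $\mathcal E'$ onto $\mathcal Z$. Over a small open set $\mathcal F\cong\mathcal D\oplus\mathcal E$, and $\mathcal E'\cong\mathcal F_0^*$ is free. This proves (i). It also shows that $R_p$ is freely generated over $R_{p-1}$ by $\mathcal E^*$, placed in degree $-p-1$. Here we identify $R_{p-1}$ with the subalgebra of $R_p$ generated in degrees $\geq-p$.

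By (b) and Lemma \ref{l-torsor}, the lifts of the image of $\sigma_{p-1}$ to $\mathcal S_p(V_p)$ form the torsor induced from $\mathcal T(\sigma_{p-1})$ by $\mathcal Z\otimes\mathcal D\to\mathcal Z\otimes\mathcal F$. This induced torsor is the sheaf of maps $\mathcal F^*\to\mathcal G$ that lift $\mathcal F^*\to\mathcal D^*$. \emph{It has the global section $e$.} We take this section as $\sigma_p$, so that (ii) holds.

Choose a local splitting $\mathcal F=\mathcal D\oplus\mathcal E$ and a basis $\gamma^j$ of $\mathcal E$. Then $e|_{\mathcal D^*}$ is a local section of $\mathcal T(\sigma_{p-1})$, and $\sigma_p$ is obtained from its image under \eqref{e-pull} by adding $\sum_je(\gamma_j^*)\gamma^j$ to $S$ and the generating functions. Taking the bracket with $\gamma_j^*$, we find
\begin{equation}\label{e-new}
(\delta b,(\rho_ib))=e(b)\qquad\text{for }b\in\mathcal E^*\subset R_p^{-p-1}.
\end{equation}
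Since $e(\mathcal E^*)=\mathcal Z$, we get $\mathcal H^{-p}(R_p)=0$ from \eqref{e-onto}. The cohomology in degrees $>-p$ is that of $R_{p-1}$. This proves (iii).

\subsubsection*{(d) Passing to the limit}
Let $\OO_V=\bigcup_p\OO_{V_p}$. Over every small open set it is the symmetric algebra of a free module with finitely many generators in each degree. So $V$ is a graded variety. Put $M=T^*[-1]V$.

By (b), the $\sigma_p$ give compatible global sections of the sheaves $\mathcal S_p(V)$. In any chart these converge to a function $S$ and to generating functions of correspondences $\Lambda_i$. On overlaps the results are congruent modulo every $F^p$, hence equal. We obtain global $S$ and $\Lambda_i$ with
\[
[S,S]=0,\qquad h(S,\Lambda_i)=0,\qquad\pi_{ij}\Lambda_i=\Lambda_j .
\]
As $R_M=R_p$ in degrees $\geq-p-1$, the pair $(M,S)$ is a BV variety by (iii). The elements of $\mathcal Z$ with $s=0$ form $\varprojlim Z_i^p$, so \eqref{e-new} shows that $Z_M^p\to\varprojlim Z_i^p$ is surjective.

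It remains to show that each $\Lambda_i$ is a stabilization. We fix $i$, drop it from the notation for $N_i,T_i,\Lambda_i,\rho_i$, and work over a small open set $U$.

\subsubsection*{(e) Splitting the Tate resolution}
We claim that there are a trivial BV variety $T^*[-1]W$ and an isomorphism of differential graded $\OO_U$-algebras
\[
\theta\colon R_N\otimes_kk[u^*,v^*]\to R_M,\qquad\rho\theta=\kappa,
\]
that is the identity in degrees $0$ and $-1$. Here $\kappa$ is the projection onto $R_N$.

Let $R_{N,p}\subset R_N$ be the subalgebra generated in degrees $\geq-p-1$. We construct inductively an isomorphism $\theta\colon P_p\to R_p$ with $\rho\theta=\kappa$, where $P_p$ is a polynomial algebra over $R_{N,p}$ in finitely many variables $u_j^*,v_j^*$ of degrees between $-p-1$ and $-2$. These variables come in pairs with $\delta v_j^*=u_j^*$, except that the $u_j^*$ of degree $-p-1$ are cocycles with no partner yet. For $p=0$ both sides are $\Sym T_U[1]$ and $\theta$ is the identity.

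Given $P_{p-1}$, let $P'$ be obtained by adjoining the generators of $R_N$ of degree $-p-1$ and a partner for each $u_j^*$ of degree $-p$. Call the new variables $c_1,\dots,c_l$. Then $l\leq m$, with $m$ as in (c), and the kernel of $\kappa$ on $P'$ is acyclic.

Each pair $(\theta\delta c_t,\kappa c_t)$ is a section of $\mathcal Z_i$. By \eqref{e-onto} and \eqref{e-new}, and since $U$ is affine, it equals $(\delta a_t,\rho a_t)$ for some $a_t\in\mathcal E'(U)$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\OO_X^{\oplus m}$ in \eqref{e-E}; these elements are killed by $\delta$ and $\rho$. Setting $\theta c_t=a_t+\epsilon_t$ extends $\theta$ to a morphism $P'\to R_p$ with $\rho\theta=\kappa$.

The $\theta c_t$ are completed to a basis of $\mathcal E^*(U)$ by a basis of $\mathcal E'(U)$ and $\epsilon_{l+1},\dots,\epsilon_m$. Let $b$ be one of these additional basis elements. Viewing $\rho b$ as an element of $R_{N,p}\subset P'$, we see that $\theta^{-1}\delta b-\delta\rho b$ is a cocycle in $\ker\kappa$. So it equals $\delta z$ for some $z\in P'$ of degree $-p-1$ with $\kappa z=0$. Then
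\[
b'=b-\theta(\rho b+z)
\]
is killed by $\delta$ and $\rho$. Define $P_p$ by adjoining to $P'$ one variable $u^*$ of degree $-p-1$ for each $b$, and put $\theta u^*=b'$. The difference $b-b'$ lies in the subalgebra generated by $R_{p-1}$ and the $\theta c_t$. Hence $\theta\colon P_p\to R_p$ is an isomorphism. Taking the union over $p$ proves the claim.

\subsubsection*{(f) Splitting the BV variety}
Let $N'=N\times T^*[-1]W$ over $U$, with the function $T+S_W$ and the product stabilization $\pi\colon N'\to N$. Then $\rho_\pi=\kappa$, and $\mathcal K=\ker\kappa$ is acyclic. Put $\rho'=\theta^{-1}\colon R_M\to R_{N'}$.

Consider the correspondences $\Lambda'$ from $M$ to $N'$ such that
\begin{equation}\label{e-lift}
\pi\Lambda'=\Lambda,\qquad\rho_{\Lambda'}=\rho'.
\end{equation}
The subsheaf $\mathcal D_p\subset\OO_V^p$ is spanned by the monomials at least quadratic in the $\beta^j$. So in charts, if $\Phi$ is the generating function of $\Lambda$, the solutions of \eqref{e-lift} have the generating functions
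\[
\Phi+\sum_j(\rho'-\rho)(\beta_j^*)\,\beta^j+\sum_{p\geq1}\psi_p,\qquad
\psi_p\in\mathcal K^{-p-1}\otimes\mathcal D_p\ \text{ arbitrary}.
\]
Let $\mathcal M_p$ be the sheaf on $U$ of classes modulo $F^{p+1}$ of solutions of \eqref{e-lift} with $h(S,\Lambda')\in F^{p+1}$. Then $\mathcal M_0$ is the one-point sheaf.

Suppose that $\Lambda'$ obeys \eqref{e-lift} and that $h=h(S,\Lambda')\in F^p$. The class $\bar h$ is a cocycle by Lemma \ref{l-HJ}(ii). It lies in $\mathcal K\otimes\OO_V^p$ by \eqref{e-comp}, since $h(S,\Lambda)=0$. It has no term linear in the $\beta^j$ by Lemma \ref{l-HJ}(i), since $\rho'$ commutes with $\delta$. Thus $\bar h$ is a cocycle in the acyclic complex $\mathcal K\otimes\mathcal D_p$. By Lemma \ref{l-HJ}(iii), the lifts to $\mathcal M_p$ of a section of $\mathcal M_{p-1}$ exist locally and form a torsor under the coherent sheaf of cocycles in $\mathcal K^{-p-1}\otimes\mathcal D_p$.

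As $U$ is affine, these torsors have sections. In the limit we obtain a solution $\Lambda'$ of \eqref{e-lift} over $U$ with $h(S,\Lambda')=0$. By Lemma \ref{l-graph} it is the graph of a Poisson isomorphism $M|_U\to N'$, which is an equivalence because $h(S,\Lambda')=0$. Under this equivalence $\Lambda=\pi\Lambda'$ becomes $N\times W$ with its projection to $N$. So $\pi_i=\Lambda_i$ is a stabilization, and it is a product over $U$. This completes the proof of Theorem \ref{t-cone}.\qed

\section{Uniqueness}\label{s-unique}

\subsection{Contractibility}
An arbitrary diagram need not be unobstructed, but it can be refined one vertex at a time. The induction is of the kind used for Reedy fibrant replacements and hypercoverings.

\begin{prop}\label{p-refine}
Let $N\colon I\to\BV(X,S_0)$ be a diagram, and let $\bar I$ be $I$ with a new greatest element $\infty$. There are a diagram $N'\colon\bar I\to\BV(X,S_0)$ and a natural transformation $N'|_I\to N$.
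\end{prop}

\begin{proof}
Suppressing the index $p$, write $Z_j=Z^p_{N_j}$ and $Z'_j=Z^p_{N'_j}$, and put $Z_\infty=0$. We construct $N'_j$ by descending induction so that, for all $p\geq1$, the map
\begin{equation}\label{e-match}
Z'_j\longrightarrow Z_j\times_{\varprojlim_{l>j}Z_l}\varprojlim_{l>j}Z'_l
\end{equation}
is surjective. For $N'_\infty$ take any BV variety, which exists by Theorem \ref{t-main}(i). The target of \eqref{e-match} is then zero.

Let $i\in I$ and suppose that the $N'_j$ with $j>i$ have been constructed, together with the arrows out of them. Consider the diagram formed by these $N'_j$ and by the $N_j$ with $i\leq j\in I$. We claim that it is unobstructed. Let $(A_j,A'_j)$ be a system of torsors, and let $A_\infty$ be a point. We must extend a given element of one $A_j$ or $A'_j$ to a compatible family.

The given element determines $a_j\in A_j$ and, if it lies in $A'_j$, elements $a'_l\in A'_l$ for all $l\geq j$. Since $Z_i\to Z_j$ is surjective, $a_j$ lifts to some $a_i\in A_i$, which determines $a_l$ for all $l\geq i$. We choose the missing $a'_l$ by descending induction. This is possible because
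\[
A'_l\longrightarrow A_l\times_{\varprojlim_{n>l}A_n}\varprojlim_{n>l}A'_n
\]
is an equivariant map of torsors over the surjection \eqref{e-match}, and is therefore surjective. This proves the claim.

Let $N'_i$ be the cone over this diagram given by Theorem \ref{t-cone}. The surjectivity asserted there is that of \eqref{e-match} for $j=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(iii)]
The nerve is non-empty by part (i). By simplicial approximation \cite{Kan}, every map from a sphere to its realization is homotopic to a simplicial map defined on an iterated barycentric subdivision of the boundary of a simplex. Such a subdivision is the nerve of a finite partially ordered set $I$, so the map comes from a diagram $N$. Proposition \ref{p-refine} gives natural transformations from $N'|_I$ to $N$ and to the constant diagram with value $N'_\infty$. Natural transformations induce homotopies, so the map is null-homotopic. Thus the nerve is connected and all its homotopy groups vanish.
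\end{proof}

\subsection{The BRST complex}
\begin{proof}[Proof of Corollary \ref{c-main}]
The functor of Lemma \ref{l-zigzag} sends all morphisms to isomorphisms. It therefore factors through the groupoid obtained by inverting all morphisms of $\BV(X,S_0)$. This is the fundamental groupoid of the nerve, and by Theorem \ref{t-main}(iii) it has exactly one arrow between any two objects. An automorphism $\phi$ of $(M,S)$ is a stabilization with $C=M$, and its image under the functor is $(\phi^*)^{-1}$. Hence $\phi^*$ is the identity in $\Ho(X)$.
\end{proof}

The restriction of a BV variety to an open subset is again a BV variety. So the sheaf $(\OO_M,d_S)$ restricts on every affine open subset to a BRST complex of the kind constructed in \cite{FK}, as asked for in \cite[\S8]{FK}.

\section{Examples}\label{s-ex}

Both examples concern the action $S_0=0$. By \cite[\S6]{FK}, one BV variety with support $(X,0)$ is $T^*[-1]V$, where $V=T[1]X=(X,\Omega_X^\bullet)$ and $S$ is the de Rham differential viewed as a function.

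\begin{example}
Let $\mathcal L$ be a line bundle on $X$, placed in degree $1$, and let $V'$ be the $1$-shifted tangent bundle of the graded variety $(X,\Sym\mathcal L)$. Locally $\OO_{V'}=\Omega_X^\bullet[u,du]$ with $\deg u=1$. The de Rham differential makes $T^*[-1]V'$ a BV variety, and $C=V'\times_VT^*[-1]V$ defines a stabilization $T^*[-1]V'\to T^*[-1]V$.

The determinants of $\OO_{V'}^1$ and $\OO_V^1$ differ by $\mathcal L$, whereas a product with a trivial BV variety does not change $\det B_M^1$. So if $\mathcal L$ is non-trivial, the two BV varieties are not related by products, even when $X$ is affine. This explains the freeness hypothesis in the second assertion of Theorem \ref{t-main}(ii). In \cite[Appendix A]{FK} the generators are made free by adding acyclic complexes of projective modules.
\end{example}

One might hope to compare BV varieties by maps more general than the projections of a product. This is also impossible.

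\begin{prop}\label{p-P1}
There are two BV varieties with support $(\mathbb P^1,0)$, both shifted cotangent bundles, that are not joined by any zigzag of BV varieties with this support and Poisson morphisms commuting with the differentials.
\end{prop}

\begin{proof}
Let $(M,S)$ have support $(X,0)$. The bracket identifies $L_M=R_M^{-2}/\wedge^2T_X$ with the dual of $B_M^1$. Since $\delta$ vanishes on $T_X$, it induces a map $\alpha_M\colon L_M\to T_X$. For the same reason $d_S$ induces a derivation $\OO_X\to B_M^1$. Both maps are given by the class of $S$ in $\gr^1\OO_M^0=T_X\otimes B_M^1$. So, up to sign, the corresponding map $\Omega_X^1\to B_M^1$ is the transpose of $\alpha_M$.

A Poisson morphism $\OO_N\to\OO_M$ commuting with the differentials is the identity on $R^{-1}=T_X$. It induces a map $L_N\to L_M$ and, by transposing $B_N^1\to B_M^1$, a map $L_M\to L_N$. Both commute with the maps to $T_X$. Hence $\alpha_M$ has a global $\OO_X$-linear right inverse if and only if $\alpha_N$ has one.

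For $T^*[-1](T[1]X)$ the map $\alpha$ is an isomorphism. On the other hand, let $X=\mathbb P^1$ and let $M$ be constructed as in Theorem \ref{t-cone} from the empty diagram. Then $L_M$ is the bundle $\mathcal F^*$ chosen at the step $p=1$, which is a sum of line bundles of degree $\leq0$. There is no non-zero map from $T_X=\OO(2)$ to this bundle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} I. A. Batalin and G. A. Vilkovisky, \emph{Gauge algebra and quantization}, Phys. Lett. B \textbf{102} (1981), 27--31.

\bibitem{Bor} M. Borelli, \emph{Divisorial varieties}, Pacific J. Math. \textbf{13} (1963), 375--388.

\bibitem{CDW} A. S. Cattaneo, B. Dherin and A. Weinstein, \emph{Symplectic microgeometry II: generating functions}, arXiv:1103.0672.

\bibitem{FK} G. Felder and D. Kazhdan, \emph{The classical master equation}, with an appendix by T. M. Schlank, Perspectives in representation theory, Contemp. Math. \textbf{610}, Amer. Math. Soc., 2014, 79--137; arXiv:1212.1631.

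\bibitem{Gr} A. Grataloup, \emph{Derived symplectic reduction and $\mathcal L$-equivariant geometry}, arXiv:2302.04036.

\bibitem{Har1} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem{Har2} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem{HT} M. Henneaux and C. Teitelboim, \emph{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem{JPZ} B. Jur\v co, J. Pulmann and M. Zika, \emph{Lagrangian relations and quantum $L_\infty$ algebras}, arXiv:2401.06110.

\bibitem{Kan} D. M. Kan, \emph{On c.s.s.\ complexes}, Amer. J. Math. \textbf{79} (1957), 449--476.

\bibitem{ML} M. M\"uller-Lennert, \emph{The BRST complex of homological Poisson reduction}, arXiv:1410.3327.

\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

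\bibitem{Vor1} Th. Voronov, \emph{Microformal geometry and homotopy algebras}, arXiv:1411.6720.

\bibitem{Vor2} Th. Voronov, \emph{On graded and shifted notions, and thick morphisms}, arXiv:2506.16920.

\end{thebibliography}
\end{document}
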